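\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphlem}[alphthm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Measurewise amenability implies topological amenability]
{A direct proof that measurewise amenable groupoids are topologically amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

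\begin{abstract}
We give a short proof of Kranz's theorem that topological and measurewise
amenability agree for $\sigma$-compact locally compact groupoids with a
Hausdorff unit space and a Haar system. The groupoid need not be Hausdorff or
second countable. We test Reiter functions against probability measures on the
arrows. Averaging such a measure on both sides produces a quasi-invariant
measure, and concavity transports the resulting estimate back to the original
one. A single separation argument on a compact space then gives uniform
convergence. No invariant means are needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A locally compact group is amenable when it carries probability densities that
are almost invariant under translation. For a groupoid one needs a density on
each range fibre, and there are two natural ways to say that such a family is
almost invariant. \emph{Topological} amenability asks for uniform estimates on
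compact sets; it is the hypothesis in Tu's theorem on the Baum--Connes
conjecture \cite{Tu99}. \emph{Measurewise} amenability, which has its roots in
Zimmer's work \cite{Zim78}, only asks for estimates in the mean, for one
quasi-invariant measure at a time. Both notions go back to Renault \cite{Ren80},
and the first clearly implies the second.

The converse was obtained by Anantharaman-Delaroche and Renault for groupoids
with countable orbits \cite{ADR00}, and by Buss, Echterhoff and Willett for
actions of second countable locally compact groups \cite{BEW24}, using work of
Bearden and Crann \cite{BC22}. Kranz recently settled the general case
\cite{Kra26}. The purpose of this note is to give a simpler proof of his theorem.

\begin{alphthm}[Kranz; see Theorem~\ref{thm-main}]
For a $\sigma$-compact locally compact groupoid with a Hausdorff unit space and a
Haar system, measurewise amenability and topological amenability are equivalent.
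\end{alphthm}

Let us first recall the proof in \cite{Kra26}. Given a measure $\mu$ on the unit
space and a strictly positive Haar density $p$, Kranz takes Reiter functions
$g_n$ for the quasi-invariant measure $p*\mu$. He shows that a subsequence of
$(p*g_n)$ is asymptotically invariant under every arrow whose range lies in a
$\mu$-conull set. From these sequences he constructs, by compactness, an
invariant mean in the bidual of $C_0(G^{(0)},L^1(G,\lambda))$. (He remarks that
a Hahn--Banach argument could be used instead when $G$ is Hausdorff.) Finally he
invokes \cite[Theorem~2.14]{Ren15} to return from the mean to functions. That
theorem in turn requires a description of the dual of this Banach space, a
weak-$*$ density lemma, a convexity argument in a product of locally convex
spaces, and a second convolution to make the estimates uniform.

We keep Kranz's key idea, which is to average the measure and the Reiter
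functions along the same density. However, we apply it to measures on the
\emph{arrows}, and this makes the rest of the machinery unnecessary. The two
asymptotic Reiter conditions say that the \emph{overlap}
\[
A_g(\gamma)=\int\min\{g(\eta),g(\gamma^{-1}\eta)\}\,d\lambda^{r(\gamma)}(\eta)
\]
is close to $1$. Since $A_g$ is concave in $g$, it can be made uniformly close to
$1$ on a compact set as soon as $\int A_g\,d\nu$ can be made close to $1$ for
each probability measure $\nu$ on that set. We may symmetrize $\nu$ under
inversion, but it can still be as singular as a pair of point masses. So we
choose $\gamma$ at random according to $\nu$, choose $\xi\in G^{r(\gamma)}$ and
$\zeta\in G^{s(\gamma)}$ independently with density $p$, and let $\nu P$ be the
law of $\xi^{-1}\gamma\zeta$.

\begin{alphlem}[see Lemma~\ref{lem-averaging}]
If $\nu$ is symmetric, then $\nu P$ is equivalent to $\sigma\circ\lambda$ for a
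quasi-invariant measure $\sigma$, and
\[
\int A_{p*g}\,d\nu\ \geq\ \int A_g\,d(\nu P).
\]
\end{alphlem}

The inequality expresses that the minimum of two averages is at least the average
of the minima. Measurewise amenability makes its right-hand side close to $1$,
and the theorem follows. The same argument covers non-Hausdorff groupoids,
because it only needs $A_g$ to be lower semicontinuous.

We use no earlier result about amenability, but several of the devices are
classical. Passing from weak to strong approximation by convexity is due to Day
\cite{Day57}, and convolution is the usual way to improve Reiter functions on
groups \cite[Theorem~G.3.1]{BHV08}. Making a measure quasi-invariant by spreading
it along the orbits goes back at least to \cite[Chapter~I, \S3]{Ren80}. The
semicontinuity we need is a variant of a lemma of Khoshkam and Skandalis
\cite[Lemma~1.4]{KS02}, which is also used in \cite{Ren15}; we include a proof.

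\section{Amenable groupoids}\label{sec-amenability}

Our conventions and definitions are those of \cite{Kra26}. \emph{Compact} means
quasi-compact and Hausdorff, and a space is \emph{locally compact} if every point
has a compact neighbourhood. For such a space $Y$ and a Hausdorff open set
$U\subset Y$, we extend the elements of $C_c(U)$ by zero. The span of all these
functions is denoted by $\cC_c(Y)$. Its elements are bounded and Borel, but they
need not be continuous if $Y$ is not Hausdorff.

Throughout, $G$ is a $\sigma$-compact locally compact groupoid with Hausdorff unit
space $X=G^{(0)}$. The fibres $G^x=r^{-1}(x)$ are then Hausdorff
\cite[Proposition~2.8]{Tu04}. We fix a \emph{Haar system} $\lambda$, that is, a
family of Radon measures $\lambda^x$ of full support on $G^x$ such that
$\gamma\lambda^{s(\gamma)}=\lambda^{r(\gamma)}$ for all $\gamma\in G$, and such
that $\lambda(f)(x)=\int f\,d\lambda^x$ is continuous in $x$ for all
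$f\in\cC_c(G)$. For a Radon probability measure $\mu$ on $X$ we put
$\mu\circ\lambda=\int\lambda^x\,d\mu(x)$. We call $\mu$ \emph{quasi-invariant} if
inversion preserves the null sets of $\mu\circ\lambda$.

\begin{nota}
Let $\cR$ be the convex set of bounded Borel functions $g\colon G\to[0,\infty)$
with $\lambda(g)\leq1$, and let $\cR_c=\cR\cap\cC_c(G)$. For $g\in\cR$ and
$\gamma\in G$, put
\begin{align*}
D_g(\gamma)&=\int|g(\eta)-g(\gamma^{-1}\eta)|\,d\lambda^{r(\gamma)}(\eta),\\
A_g(\gamma)&=\int\min\{g(\eta),g(\gamma^{-1}\eta)\}\,d\lambda^{r(\gamma)}(\eta).
\end{align*}
\end{nota}

\begin{defi}[Topological amenability]
The groupoid $G$ is \emph{topologically amenable} if some sequence $(g_n)$ in
$\cR_c$ satisfies $\lambda(g_n)\to1$ and $D_{g_n}\to0$, uniformly on
quasi-compact subsets of $X$ and of $G$ respectively.
\end{defi}

\begin{defi}[Measurewise amenability]
The groupoid $G$ is \emph{measurewise amenable} if, for each quasi-invariant
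$\mu$, some sequence $(g_n)$ in $\cR$ satisfies $\lambda(g_n)\to1$ weak-$*$ in
$L^\infty(X,\mu)$ and $D_{g_n}\to0$ weak-$*$ in $L^\infty(G,\mu\circ\lambda)$.
\end{defi}

The overlap $A_g$ takes values in $[0,1]$ and is concave in $g$. Left invariance
of $\lambda$ and the identity $2\min\{a,b\}=a+b-|a-b|$ give, for $g,h\in\cR$,
\begin{gather}
2A_g=\lambda(g)\circ r+\lambda(g)\circ s-D_g,\label{eq-overlap}\\
A_g(\gamma^{-1})=A_g(\gamma),\qquad A_g|_X=\lambda(g),\label{eq-symmetry}\\
|A_g-A_h|\leq\lambda(|g-h|)\circ r+\lambda(|g-h|)\circ s.\label{eq-lipschitz}
\end{gather}

We use standard facts about Radon measures on locally compact Hausdorff spaces
\cite[Chapter~7]{Fol99}, including Tonelli's theorem for Borel functions on a
product of $\sigma$-finite Radon measure spaces. We also use the following two
routine properties of Haar systems.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Let $T$ be $\sigma$-compact and locally compact, let
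$\rho\colon T\to X$ be continuous, and let
$Y=\{(t,\eta)\in T\times G:\rho(t)=r(\eta)\}$. Then
\[
\lambda_T(f)(t)=\int f(t,\eta)\,d\lambda^{\rho(t)}(\eta)
\]
is Borel for every Borel $f\geq0$ on $Y$. It is continuous if $T$ is compact and
$f\in\cC_c(Y)$.
\item\label{H2} For a Radon probability measure $\mu$ on $X$, the space $G$ is a
countable union of Hausdorff open sets on each of which $\mu\circ\lambda$ is a
finite Radon measure. In particular, $\mu\circ\lambda$ is $\sigma$-finite and
$\cC_c(G)_+$ is dense in $L^1(G,\mu\circ\lambda)_+$.
\end{enumerate}
For completeness we recall why these hold without second countability. Cover $G$
by countably many open sets $U$, each relatively compact in some Hausdorff open
set. In \ref{H1} we may assume that $T$ is compact. A partition of unity and
Tietze's theorem reduce the continuity statement to $f\in C_c(T\times U)$. In
that case $t\mapsto f(t,\cdot)$ is continuous for the supremum norm, with
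supports in a fixed compact set, so continuity of the Haar system applies. For
open $V\subset Y\cap(T\times U)$, the bounded function $\lambda_T(\mathbf 1_V)$ is
the directed supremum of the continuous functions $\lambda_T(f)$ with
$f\in C_c(V)$ and $0\leq f\leq1$. Dynkin's lemma now gives the Borel statement.
Likewise, for open $V\subset U$, the function $\lambda(\mathbf 1_V)$ is the
directed supremum of the corresponding functions $\lambda(f)$. Such suprema
commute with integration against $\mu$. Thus all open subsets of $U$ are inner
regular for the finite measure $(\mu\circ\lambda)|_U$, which gives \ref{H2}.

\section{Equivalence of the definitions}

As in \cite{Kra26}, we begin by choosing a density to average with.

\begin{lemma}[A positive density]
There is a Borel function $p\colon G\to(0,\infty)$ with $\lambda(p)=1$.
\end{lemma}
\begin{proof}
By $\sigma$-compactness there are $f_n\in\cC_c(G)_+$ with no common zero. Rescale
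them so that $f_n\leq2^{-n}$ and $\lambda(f_n)\leq2^{-n}$. Then $f=\sum_nf_n$ and
$\lambda(f)$ are finite and strictly positive, and $p=f/(\lambda(f)\circ r)$ works.
\end{proof}

Fix such a $p$. The probability measure $\pi^x=p\lambda^x$ has the same null sets
as $\lambda^x$. For bounded Borel functions $f,g\geq0$ on $G$, define
\begin{align*}
(p*g)(\eta)&=\int g(\xi^{-1}\eta)\,d\pi^{r(\eta)}(\xi),\\
(Pf)(\gamma)&=\iint f(\xi^{-1}\gamma\zeta)\,
   d\pi^{s(\gamma)}(\zeta)\,d\pi^{r(\gamma)}(\xi).
\end{align*}
These functions are Borel by \ref{H1}. For a Borel probability measure $\nu$ on
$G$, let $\nu P$ be the probability measure given by
$\int f\,d(\nu P)=\int Pf\,d\nu$. We call a measure on $G$ \emph{symmetric} if it
is invariant under inversion.

\begin{lemma}[Two-sided averaging]\label{lem-averaging}
\leavevmode
\begin{enumerate}
\item\label{av1} If $g\in\cR$, then $p*g\in\cR$ and $A_{p*g}\geq PA_g$.
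\item\label{av2} Let $\nu$ be a symmetric Borel probability measure on $G$ such
that $r_*\nu$ is Radon. Then $\nu P$ is symmetric, $\sigma=r_*(\nu P)$ is a
quasi-invariant Radon probability measure, and $\nu P$ is equivalent to
$\sigma\circ\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{av1} The function $h=p*g$ is bounded, and
$\lambda(h)(x)=\int\lambda(g)(s(\xi))\,d\pi^x(\xi)\leq1$ by left invariance. Let
$\gamma\in G$ and $\eta\in G^{r(\gamma)}$. The numbers $h(\eta)$ and
$h(\gamma^{-1}\eta)$ are the averages of $g(\xi^{-1}\eta)$ and
$g((\gamma\zeta)^{-1}\eta)$ over $(\xi,\zeta)$ with respect to
$\pi^{r(\gamma)}\otimes\pi^{s(\gamma)}$. Hence
\[
\min\{h(\eta),h(\gamma^{-1}\eta)\}\geq
\iint\min\{g(\xi^{-1}\eta),g((\gamma\zeta)^{-1}\eta)\}\,
d\pi^{s(\gamma)}(\zeta)\,d\pi^{r(\gamma)}(\xi).
\]
Integrate over $\eta$. The substitution $\eta=\xi\eta'$ shows that the minimum on
the right integrates to $A_g(\xi^{-1}\gamma\zeta)$. Thus
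$A_h(\gamma)\geq PA_g(\gamma)$.

\ref{av2} Since $(\xi^{-1}\gamma\zeta)^{-1}=\zeta^{-1}\gamma^{-1}\xi$, the
operator $P$ commutes with inversion, so $\nu P$ is symmetric. Put $\mu=r_*\nu$.
Since $r(\xi^{-1}\gamma\zeta)=s(\xi)$, the measure $\sigma$ is the image under $s$
of the probability measure $p\cdot(\mu\circ\lambda)$. It is therefore Radon, by
\ref{H2} and continuity of $s$. For a Borel set $N\subset G$ we have
\begin{align*}
(\nu P)(N)&=\iint\pi^{s(\gamma)}\{\zeta:\xi^{-1}\gamma\zeta\in N\}\,
   d\pi^{r(\gamma)}(\xi)\,d\nu(\gamma),\\
(\sigma\circ\lambda)(N)&=\iint\lambda^{s(\xi)}(N)\,
   d\pi^{r(\gamma)}(\xi)\,d\nu(\gamma).
\end{align*}
By left invariance and strict positivity of $p$, the two integrands vanish at the
same pairs $(\gamma,\xi)$. So $\sigma\circ\lambda$ is equivalent to the symmetric
measure $\nu P$, and in particular $\sigma$ is quasi-invariant.
\end{proof}

Measurewise amenability can now be tested against measures on $G$, however
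singular they are.

\begin{lemma}[Large overlap on average]\label{lem-mean}
Suppose that $G$ is measurewise amenable. If $\nu$ is a Borel probability measure
on $G$ such that $r_*\nu$ and $s_*\nu$ are Radon, then
\[
\sup_{g\in\cR_c}\int A_g\,d\nu=1.
\]
\end{lemma}
\begin{proof}
By \eqref{eq-symmetry}, we may replace $\nu$ by the average of $\nu$ and its image
under inversion. So assume that $\nu$ is symmetric, and put $\mu=r_*\nu=s_*\nu$.
Let $(g_n)$ be a sequence given by measurewise amenability for the measure
$\sigma=r_*(\nu P)=s_*(\nu P)$. Lemma~\ref{lem-averaging} and \eqref{eq-overlap}
give
\[
\int A_{p*g_n}\,d\nu\geq\int A_{g_n}\,d(\nu P)
=\int\lambda(g_n)\,d\sigma-\frac12\int D_{g_n}\,d(\nu P)\longrightarrow1,
\]
because $\nu P$ has a density in $L^1(G,\sigma\circ\lambda)$. Given
$\varepsilon>0$, we thus find $h\in\cR$ with $\int A_h\,d\nu>1-\varepsilon$.

It remains to approximate $h$. Write $\|\cdot\|_1$ for the norm of
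$L^1(G,\mu\circ\lambda)$. By \ref{H2} there is $f\in\cC_c(G)_+$ with
$\|f-h\|_1<\varepsilon$. As $\lambda(f)$ is continuous, the normalization
$g=f/\max\{1,\lambda(f)\circ r\}$ lies in $\cR_c$. Since $\lambda(h)\leq1$, we have
\[
\lambda(|f-g|)=\max\{\lambda(f)-1,0\}\leq\lambda(|f-h|).
\]
Hence $\|g-h\|_1<2\varepsilon$, and \eqref{eq-lipschitz} gives
$\int A_g\,d\nu>1-5\varepsilon$.
\end{proof}

To pass from averages to uniform bounds, we need some regularity of the overlap.
For Hausdorff groupoids only the first paragraph of the next proof is needed.

\begin{lemma}[Semicontinuity]\label{lem-lsc}
For $g\in\cR_c$, the function $A_g$ is lower semicontinuous on $G$.
\end{lemma}
\begin{proof}
By \eqref{eq-overlap} and local compactness, it suffices to show that $D_g$ is
upper semicontinuous on each compact set $T\subset G$. Use \ref{H1} with
$\rho=r|_T$. Then $D_g|_T=\lambda_T(|f|)$, where
$f(\gamma,\eta)=g(\eta)-g(\gamma^{-1}\eta)$. Both terms of $f$ belong to
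$\cC_c(Y)$; for the second, note that
$(\gamma,\eta)\mapsto(\gamma,\gamma^{-1}\eta)$ is a homeomorphism of $Y$ onto a
closed subset of $T\times G$. If $G$ is Hausdorff, then $|f|\in C_c(Y)$ and
$D_g|_T$ is even continuous.

In general, write $f=\sum_{i=1}^nf_i$ with $f_i\in C_c(W_i)$ and $W_i\subset Y$
Hausdorff and open. For any choice of $c_{ij}\in C_c(W_i\cap W_j)$, the functions
\[
u_i=f_i+\sum_j(c_{ij}-c_{ji})\in C_c(W_i)
\]
still sum to $f$. So $\sum_i\lambda_T(|u_i|)$ is a continuous majorant of $D_g|_T$.
Fix $\gamma\in T$ and put $B_i=W_i\setminus\bigcup_{k<i}W_k$. The function
$\mathbf 1_{B_i}f_j$ vanishes outside $W_i\cap W_j$, so we can let $c_{ij}$ tend to
it in $L^1(Y,\delta_\gamma\otimes\lambda^{r(\gamma)})$. Then $u_i$ tends to
$f_i+\mathbf 1_{B_i}f-f_i=\mathbf 1_{B_i}f$, and hence
$\sum_i\lambda_T(|u_i|)(\gamma)$ tends to $\lambda_T(|f|)(\gamma)=D_g(\gamma)$.
Thus $D_g|_T$ is a pointwise infimum of continuous functions.
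\end{proof}

\begin{theorem}\label{thm-main}
Let $G$ be a $\sigma$-compact locally compact groupoid whose unit space is
Hausdorff and which has a Haar system. Then $G$ is topologically amenable exactly
when it is measurewise amenable.
\end{theorem}
\begin{proof}
A sequence witnessing topological amenability also witnesses measurewise
amenability, by dominated convergence and the bounds $\lambda(g_n)\leq1$ and
$D_{g_n}\leq2$.

Conversely, suppose that $G$ is measurewise amenable. Let $K\subset G$ be
non-empty and quasi-compact, and let $\varepsilon>0$. We claim that some
$g\in\cR_c$ satisfies $A_g>1-\varepsilon$ on $K$. Cover $K$ by finitely many
compact sets, let $L$ be their disjoint union, and let $\iota\colon L\to G$ be
the natural map. Consider the following subsets of $C(L,\R)$:
\[
S=\{u:u\leq A_g\circ\iota\text{ for some }g\in\cR_c\},\qquad
O=\{v:\min v>1-\varepsilon\}.
\]
The set $S$ contains $0$ and is convex, because $A_g$ is concave in $g$. The set
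$O$ is open and convex. The claim follows if $S$ meets $O$.

If it does not, the Hahn--Banach theorem gives a non-zero continuous functional
$\varphi$ with $\varphi(u)\leq\varphi(v)$ for all $u\in S$ and $v\in O$. Being
bounded below on $O$, this functional is positive. After scaling, it is
integration against a Radon probability measure $\nu$ on $L$, and
$\int u\,d\nu\leq1-\varepsilon$ for all $u\in S$. By Lemma~\ref{lem-lsc}, every
$g\in\cR_c$ therefore satisfies
\[
\int A_g\,d(\iota_*\nu)
=\sup\Big\{\int u\,d\nu:u\in C(L,\R),\ u\leq A_g\circ\iota\Big\}
\leq1-\varepsilon.
\]
The measures $(r\circ\iota)_*\nu$ and $(s\circ\iota)_*\nu$ are Radon, so this
contradicts Lemma~\ref{lem-mean}. The claim is proved.

Finally, choose an increasing sequence of quasi-compact sets $K_n$ whose interiors
cover $G$, and choose $g_n\in\cR_c$ with $A_{g_n}>1-1/n$ on $K_n$. Then
$A_{g_n}\to1$ uniformly on quasi-compact sets. By \eqref{eq-symmetry} and
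\eqref{eq-overlap} we have $\lambda(g_n)=A_{g_n}|_X$ and
$D_{g_n}\leq2(1-A_{g_n})$. Hence $G$ is topologically amenable.
\end{proof}

\end{document}
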